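\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks
\title{Global Stability and Oscillatory Instability of Nonconstant Steady
States in Chemotaxis--Consumption Systems with General Motility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove global stability of the positive steady state of a
chemotaxis--consumption system with degenerate motility and prescribed
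boundary nutrient, on bounded domains of every dimension. The conditions
involve one number, $\theta=m\|\tau\|_\infty/(D|\Omega|)$, where $m$ is the
population mass, $D$ the nutrient diffusivity, and $\tau$ the torsion
function. Classical solutions with large data are global for every $\theta$
and bounded for $\theta<1$. The steady state is exponentially stable for
$\theta\le3/4$ and attracts all solutions of its mass for $\theta\le1/4$.
Neither constant can be raised above $1$. This extends a theorem of Cheng,
Lai, and Song on small perturbations in dimensions at most three. Stability
for all diffusivities is false: for the motility $s/(1+s)$, the unique steady
state can be unstable in every dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}
We study the system
\begin{equation}\label{eq:model}
 u_t=\Delta(u\phi(w)),\qquad w_t=D\Delta w-uw,\qquad
 \partial_\nu(u\phi(w))=0,\quad w|_{\partial\Omega}=b>0,
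\end{equation}
on a bounded domain $\Omega\subset\R^n$. A population of density $u$ consumes
a nutrient $w$ that is supplied through the boundary. The motility $\phi$
increases with the nutrient, at most linearly, and vanishes when the nutrient
is exhausted. Examples are $s^\alpha$ with $0<\alpha\le1$, $1-e^{-s}$, and
$s/(1+s)$. The mass $m=\int_\Omega u$ is conserved. We measure consumption
against supply by
\begin{equation}\label{eq:theta}
 \theta=\frac{m\|\tau\|_\infty}{D|\Omega|},\qquad\text{where}\quad
 -\Delta\tau=1,\quad \tau|_{\partial\Omega}=0.
\end{equation}

For consumption models in general we refer to the survey \cite{LW}. With
prescribed boundary nutrient and the flux $\nabla u-u\nabla w$, local
stability of steady states was proved by Hong and Wang \cite{HW} on an
interval and by Li and Li \cite{LL} on general domains. For that flux with
homogeneous Neumann conditions, Shi, Wang, and Yang \cite{SWY} recently
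obtained global classical solutions in all dimensions. Chang, Xu, and Xu
\cite{CXX} treat small perturbations of boundary spikes in a half-cylinder,
with power-law diffusivity. In these models the drift is attractive, whereas
in \eqref{eq:model} it carries the population toward depleted regions.

The closest work is that of Cheng, Lai, and Song \cite{CLS}. They construct
the steady state of \eqref{eq:model} for $\theta\le1/2$. For $n=2,3$ they
prove its stability under small compatible $H^1\times H^3$ perturbations when
$D$ exceeds a threshold $D_3(m)$. This threshold forces $\theta<1/2$, does not
vanish as $m\to0$, and in general grows like $m^2$. They also prove a
small-data theorem on an interval for sufficiently large $D$. It is natural to
ask whether the restrictions on the data, the dimension, and the diffusivity
are needed. We remove the first two. The third cannot be removed, and we
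determine its best universal form in terms of $\theta$ up to a numerical
factor.

\begin{theorem}[Informal main theorem]
Let $n\ge1$, and let $\phi$ belong to the structural class of \cite{CLS}.
Solutions of \eqref{eq:model} with arbitrarily large data are global and
classical. They are bounded if $\theta<1$. The steady state is exponentially
stable if $\theta\le3/4$, and every solution of the same mass converges to it
exponentially if $\theta\le1/4$. For $\phi(s)=s/(1+s)$ and suitable
$\Omega,b,D,m$, the unique steady state is unstable.
\end{theorem}

Theorems~\ref{thm:main} and \ref{thm:sharp} are the exact statements. Three
arguments enter the proofs.

\smallskip\noindent\textbf{(i) A second potential.}
The Neumann potential $q$ of the population controls $-\ln w$ pointwise. This
step adapts the comparison method developed for signal-production models by
Fujie and Jiang \cite{FJ} and Fujie and Senba \cite{FS}. To bound $q$
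uniformly in time we add a Dirichlet potential of $q$, which decreases
wherever the motility is small.

\smallskip\noindent\textbf{(ii) An energy for large perturbations.}
We start from the duality identity of \cite{TW}, centered at the steady state
as in \cite{CLS}. We add the energy of an auxiliary Neumann heat flow. A
maximum principle makes the total dissipation nonnegative pointwise, however
small the motility is. This way of combining quadratic inequalities is
familiar from feedback stability theory \cite{MR}.

\smallskip\noindent\textbf{(iii) Spectral analysis.}
A Schur test with weights built from the steady nutrient excludes unstable
eigenvalues for $\theta\le3/4$. For saturating motility, a singular limit
reduces the eigenvalue problem to an explicit equation with nonreal roots in
the right half-plane.

\begin{remark}[Main difficulties]
A large solution can deplete the nutrient locally and trap part of its own
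mass. On such a region the duality dissipation has the wrong sign, and its
size is not controlled by any norm of the nutrient perturbation. The two
equations also carry different boundary conditions, so their inverse
Laplacians do not commute.
\end{remark}

The results are stated in Section~\ref{sec:main}. Sections~\ref{sec:steady},
\ref{sec:energy}, and \ref{sec:global} treat steady states, the energy, and
global solutions, and Section~\ref{sec:unstable} constructs the unstable
states. The appendices contain the regularity theory and an improved constant
on intervals.

\section{Assumptions and main results}\label{sec:main}
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded connected $C^4$ domain. We
write $\|\cdot\|_p$ for the $L^p$ norm, $\langle f\rangle$ for the mean of
$f$, and $\Pi_0f=f-\langle f\rangle$. The Dirichlet and Neumann Laplacians are
$\Delta_D$ and $\Delta_N$, and $\mathcal N$ is the inverse of $-\Delta_N$ on
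functions of mean zero.

\begin{assumption}[Motility]\label{ass:phi}
We have $\phi\in C([0,\infty))\cap C^3((0,\infty))$, $\phi(0)=0$, and $\phi>0$
on $(0,\infty)$. Both $\phi$ and $g(s)=s/\phi(s)$ are nondecreasing on $(0,b]$.
\end{assumption}
This is the assumption of \cite{CLS} without its $C^5$ requirement. Put
\[
 \Gamma=\int_0^b\frac{\phi(s)}{\phi(b)}\frac{\dd s}{s}\in[1,\infty].
\]
For $\phi(s)=s^\alpha$ we have $\Gamma=1/\alpha$.

\paragraph{Admissible data.}
Fix $p\in[2,\infty)$ with $p>n/2$. A pair $(u_0,w_0)\in L^p\times W^{2,p}$ is
admissible if $u_0\ge0$, $u_0\not\equiv0$, $w_0>0$ on $\overline\Omega$, and
$w_0=b$ on $\partial\Omega$. No further compatibility is required. A solution
is continuous in time with values in $L^p\times W^{2,p}$, has $w>0$, and is
$C^{2,1}$ up to $\partial\Omega$ for $t>0$.

\begin{theorem}[Global stability and mass selection]\label{thm:main}
Let Assumption~\ref{ass:phi} hold, let $m,D>0$, and define $\theta$ by
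\eqref{eq:theta}.
\begin{enumerate}
\item[(a)] Every admissible pair generates a unique global solution, and
$u\ge0$.
\item[(b)] If $\theta<\Gamma$, there is a unique positive steady state
$(U_m,W_m)$ of mass $m$. There is also a constant $C_*$ such that every
solution with admissible data of mass $m$ satisfies
\[
 \|u(t)\|_{C^2}+\|w(t)\|_{C^3}+\|1/w(t)\|_\infty\le C_*
 \quad\text{for all sufficiently large }t.
\]
\item[(c)] If $\theta\le3/4$, there are $\delta,C,\omega>0$ with the following
property. For admissible data of any mass $\mu$ with
$d_0=\|u_0-U_m\|_p+\|w_0-W_m\|_{W^{2,p}}<\delta$,
\[
 \|u(t)-U_\mu\|_p+\|w(t)-W_\mu\|_{W^{2,p}}\le Ce^{-\omega t}d_0,
 \qquad t\ge0.
\]
\item[(d)] Suppose $\theta\le1/4$, or $n=1$ and $\theta\le1/2$. There is
$\omega'>0$ such that, for all admissible data of mass $m$,
\[
 \|u(t)-U_m\|_{C^2}+\|w(t)-W_m\|_{C^3}\le C(u_0,w_0)e^{-\omega't},
 \qquad t\ge1.
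\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Necessity of a diffusion condition]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\phi(s)=s/(1+s)$ and $n\ge1$. There are $b,D,m>0$ and a domain
$\Omega$, an interval or a spherical shell, for which the positive steady
state of mass $m$ exists, is unique, and is unstable. Its linearization has a
nonreal eigenvalue with positive real part, and a nonstationary positive
solution of mass $m$ converges to it as $t\to-\infty$.
\item[(b)] Let $\phi(s)=s^\alpha$, $0<\alpha\le1$, and let $\Omega$ be a ball
with $n\ge3$. There is no positive steady state if
$\theta\ge\Gamma\bigl(1+\frac{2}{\alpha(n-2)}\bigr)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison of thresholds]
Part (c) of Theorem~\ref{thm:main} covers every steady state constructed in
\cite{CLS}, and for $n\le3$ it allows perturbations in $L^2\times H^2$. On an
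interval, part (d) covers all of them as well. For the ellipse with semiaxes
$1$ and $0.65$ and the mass $m=1$ used in the computations of \cite{CLS}, part
(d) applies when $D\ge0.291$. The small-data threshold given there for
$\phi(s)=1-e^{-s}$ exceeds $56$.
\end{remark}

\begin{remark}[Sharpness]
Let $n\to\infty$ in Theorem~\ref{thm:sharp}(b). Then the bound $\Gamma$ in
Theorem~\ref{thm:main}(b) cannot be replaced by $c\Gamma$ with a universal
$c>1$. Taking $\alpha=1$ shows that no universal constant above $1$ is possible
in (c) or (d). We do not claim that $3/4$ and $1/4$ are optimal. Whether (c)
and (d) hold for all $\theta<1$ remains open.
\end{remark}

\paragraph{Normalization.}
Except in Section~\ref{sec:unstable}, we use the variables $x/\ell$,
$\phi(b)t/\ell^2$, $\ell^2u/D$, and $w/b$, where $\ell^2=\|\tau\|_\infty$, and
the motility $\phi(b\,\cdot)/\phi(b)$. With $\eps=\phi(b)/D$, which need not
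be small, the system becomes
\begin{equation}\label{eq:norm}
\begin{gathered}
 u_t=\Delta z,\qquad \eps w_t=\Delta w-g(w)z,\qquad z=au,\quad a=\phi(w),\\
 b=\phi(1)=\|\tau\|_\infty=1,\qquad \langle u\rangle=\theta.
\end{gathered}
\end{equation}
Now $s\le\phi(s)\le1$ and $g(s)\le1$ on $(0,1]$, and
$\Gamma=\int_0^1\dd s/g(s)$. Testing $-\Delta\tau=1$ with the first Dirichlet
eigenfunction shows that its eigenvalue satisfies $\lambda_1\ge1$.

\section{Steady states and their local stability}\label{sec:steady}
The first result extends the stationary comparison of \cite{CLS} from
$\theta\le1/2$ to $\theta<\Gamma$.

\begin{proposition}[Stationary comparison]\label{prop:steady}
Each mass has at most one positive steady state $(U,W)$, and it has one if
$\theta<\Gamma$. The product $Z=U\phi(W)$ is constant, and
\begin{equation}\label{eq:steady}
 0<Z\le\theta,\qquad 1-\theta\le W\le1.
\end{equation}
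\end{proposition}

\begin{proof}
The product is harmonic with zero normal derivative, hence constant, and
$\Delta W=Zg(W)$. Thus $W\le1$ and $\theta=Z\langle1/\phi(W)\rangle\ge Z$.
Since $g\le1$, also $W\ge1-Z\tau$. If two states have $Z_1\le Z_2$, testing
the difference of their equations with $(W_2-W_1)_+$ gives $W_2\le W_1$. Hence
$U_1\le U_2$, strictly if $Z_1<Z_2$. This proves uniqueness.

If $\theta<\Gamma$, choose $w_1\in(0,1)$ with $\int_{w_1}^1\dd s/g>\theta$.
Let $\tilde g$ extend $g|_{[w_1,1]}$ continuously by constants. For
$0\le Z\le\theta$, the monotone problem $\Delta W_Z=Z\tilde g(W_Z)$,
$W_Z|_{\partial\Omega}=1$, has a unique solution $W_Z\le1$. By comparison it
depends continuously on $Z$ in $C(\overline\Omega)$. The function
$F_1(s)=\int_s^1\dd r/\tilde g(r)$ is convex, so $-\Delta F_1(W_Z)\le Z$.
Therefore $F_1(W_Z)\le Z\tau\le\theta<F_1(w_1)$, and $W_Z>w_1$. The continuous
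function $Z\langle1/\phi(W_Z)\rangle$ vanishes at $Z=0$ and is at least
$\theta$ at $Z=\theta$, so it takes the value $\theta$.
\end{proof}

In the variable $X=(\mathcal N(u-\theta),w-1)$, the system is
\begin{equation}\label{eq:abstract}
 X_t=\mathcal F(X,\theta):=\bigl(-\Pi_0[u\phi(w)],\ \eps^{-1}(\Delta w-uw)\bigr),
 \qquad u=\theta-\Delta X_1,\quad w=1+X_2.
\end{equation}
Let $E_0=\Pi_0L^p\times L^p$, and let $E_1$ consist of the $W^{2,p}$ pairs in
$E_0$ with $\partial_\nu X_1=X_2=0$ on $\partial\Omega$. Since
$W^{2,p}\subset C(\overline\Omega)$, the map $\mathcal F$ is $C^2$ from
$\{X\in E_1:w>0\}\times\R$ to $E_0$. Its derivative in $X$ is
\[
 \mathcal A(Q,\psi)=\bigl(\Pi_0[a\Delta Q-u\phi'(w)\psi],\
 \eps^{-1}[\Delta\psi-u\psi+w\Delta Q]\bigr).
\]
The terms containing $u$ are compact from $E_1$ to $E_0$. The rest is
triangular. Its diagonal entries are $a\Delta_N$, acting modulo constants, and
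$\eps^{-1}\Delta_D$, and both are sectorial. Solving the two resolvent
equations in succession shows that $\mathcal A$ is sectorial with domain
$E_1$. Its resolvent is compact. The following results of Lunardi
\cite[Theorems 8.1.1, 9.1.2, 9.1.3]{Lun} therefore apply.
\begin{enumerate}
\item[(L1)] Every initial state in $E_1$ with $w>0$ generates a local solution
in $C([0,T];E_1)\cap C^1([0,T];E_0)$.
\item[(L2)] If all eigenvalues of $\mathcal A$ at an equilibrium $X_*$ have
negative real part, then solutions starting near $X_*$ are global and
$\|X(t)-X_*\|_{E_1}\le Ce^{-\omega t}\|X(0)-X_*\|_{E_1}$.
\item[(L3)] If some eigenvalue has positive real part, then a nonconstant
solution on $(-\infty,0]$ tends to $X_*$ in $E_1$ as $t\to-\infty$.
\end{enumerate}

\begin{proposition}[Spectral stability]\label{prop:spectrum}
At a positive steady state with $W\ge1/4$, every eigenvalue of $\mathcal A$
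has negative real part.
\end{proposition}

\begin{proof}
Suppose $\mathcal A(Q,\psi)=\lambda(Q,\psi)$ with $\re\lambda\ge0$. Write
$-\Delta Q=Uf$, $\psi=W\eta$, and $\kappa=W\phi'(W)/\phi(W)\in[0,1]$. Then
\[
 \lambda Q=-Z\,\Pi_0(f+\kappa\eta),\qquad
 (\eps\lambda-\Delta+U)\psi=-UWf.
\]
Testing the first equation with $U\bar f$ gives
$\re\int U(f+\kappa\eta)\bar f\le0$. For $\chi=2f+\kappa\eta$ we have
$|\chi|^2=4\re[(f+\kappa\eta)\bar f]+\kappa^2|\eta|^2$, and hence
\begin{equation}\label{eq:gain}
 \int U|\chi|^2\le\int U|\eta|^2.
\end{equation}
The second equation reads
$(\eps\lambda-\Delta+(1-\kappa/2)U)\psi=-\frac12UW\chi$. Kato's inequality
gives
\[
 |\psi|\le S[W|\chi|],\qquad\text{where}\quad
 Sh=(-\Delta_D+U/2)^{-1}(Uh/2).
\]
The operator $S$ preserves positivity and is symmetric in $L^2(U\dd x)$. The
equation $\Delta W=UW$ gives $S[1+W]=1-W$. With $h=W^2|\chi|^2/(1+W)$, the
Cauchy--Schwarz inequality yields $|\psi|^2\le(1-W)Sh$. Since
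$(1-s)/s^2\le\frac{48}5(1+s)$ for $s\ge1/4$,
\[
 \int U|\eta|^2\le\frac{48}5\int U(1+W)\,Sh
 =\frac{48}5\int U\frac{W^2(1-W)}{1+W}|\chi|^2
 \le\frac{24}{25}\int U|\chi|^2.
\]
The last step uses $\max_{[0,1]}s^2(1-s)/(1+s)=(5\sqrt5-11)/2<1/10$. By
\eqref{eq:gain}, $\eta=\chi=0$. Thus $f=0$ and $(Q,\psi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By \eqref{eq:steady}, Proposition~\ref{prop:spectrum} applies. In particular
$\mathcal A$ is invertible, so the equilibrium is a $C^1$ function of the mass
near $m$, with values in $E_1$. The constants in (L2) depend only on a local
$C^2$ bound for $\mathcal F$ and on a resolvent estimate
$|\lambda|\|X\|_{E_0}+\|X\|_{E_1}\le C\|(\lambda-\mathcal A)X\|_{E_0}$ for
$\re\lambda\ge-2\omega$. This estimate persists under small perturbations in
$\mathcal L(E_1,E_0)$, so the constants are uniform for nearby masses. Since
$|\mu-m|\le Cd_0$, the data lie within $Cd_0$ of the equilibrium of mass
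$\mu$, and (L2) gives the assertion.
\end{proof}

\section{The nonlinear potential energy}\label{sec:energy}
In this section $\theta<1$, and $(u,w)$ is a classical solution of
\eqref{eq:norm} on $\overline\Omega\times[0,\infty)$ with $u\ge0$ and
$0<w\le1$. Let $(U,W)$ be the steady state of the same mass, and set
\[
 A=\phi(W),\qquad \xi=\frac zZ-1,\qquad \sigma=\frac{W-w}{Z},\qquad
 P=1-\frac aA,\qquad V=\frac{u-U}{Z}=\frac{\xi+P}{a}.
\]
Nonnegativity of $u$ gives $\xi\ge-1$ and $V\ge-1/A$. By
Assumption~\ref{ass:phi}, $a/A$ lies between $1$ and $w/W$. Hence, pointwise,
\begin{equation}\label{eq:sector}
 P=k\sigma\quad\text{with}\quad 0\le k\le\frac ZW\le\frac\theta{1-\theta}.
\end{equation}

\subsection{The population and nutrient energies}
Let $Q=\mathcal NV$. Since $V_t=\Delta_N\xi$, we have
$Q_t=\langle\xi\rangle-\xi$, and therefore
\begin{equation}\label{eq:E1}
 \frac12\dt\|\nabla Q\|_2^2+\int V\xi=0.
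\end{equation}
The nutrient equation gives $\eps\sigma_t=\Delta\sigma+g(w)\xi+g(w)-g(W)$.
Here $(g(w)-g(W))\sigma\le0$. Testing with $\sigma$ and using $\lambda_1\ge1$,
we obtain
\begin{equation}\label{eq:E2}
 \eps\dt\|\sigma\|_2^2+\int\bigl(2\sigma^2-2g(w)\xi\sigma\bigr)\le0.
\end{equation}
The product $V\xi$ in \eqref{eq:E1} can be of size $-1/a$. The next estimates
compensate for this.

\subsection{An auxiliary Neumann flow}
Define $y$ and $r$ by
\[
 \eps y_t=\Delta y-y+\xi,\quad \partial_\nu y=0,\quad y(0)=1/Z,\qquad
 r=(1-\Delta_N)^{-1}(Q+\eps y).
\]

\begin{lemma}\label{lem:aux}
We have $Z(1+y)+w\ge e^{-1}$, and
\begin{gather}
 \frac\eps2\dt\|y\|_2^2+\int(y^2-\xi y)\le0,\label{eq:E3}\\
 \frac12\dt\bigl(\|\nabla r\|_2^2+\|\Delta r\|_2^2\bigr)+\int Vy\le0.
 \label{eq:E4}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal L=\eps\partial_t-\Delta+1$. Since $\mathcal L[Z(1+y)]=z\ge0$, we
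have $1+y\ge0$. Thus $\Xi=Z(1+y)+w$ is at least $1$ on $\partial\Omega$ and at
$t=0$. Since $a\ge w$,
\[
 \mathcal L\Xi=u(a-w)+w\ge0\ge-|\nabla\tau|^2e^{-\tau}=\mathcal Le^{-\tau}.
\]
Comparison gives $\Xi\ge e^{-\tau}\ge e^{-1}$.

Testing the equation for $y$ with $y$ gives \eqref{eq:E3}. Next,
$(Q+\eps y)_t=\langle\xi\rangle-(1-\Delta)y$, so $r_t=\langle\xi\rangle-y$.
Consequently
\begin{align*}
 \int Vy=\int\nabla Q\cdot\nabla y
 &=-\int\nabla(r-\Delta r)\cdot\nabla r_t-\eps\|\nabla y\|_2^2\\
 &=-\frac12\dt\bigl(\|\nabla r\|_2^2+\|\Delta r\|_2^2\bigr)
 -\eps\|\nabla y\|_2^2,
\end{align*}
where we used $\partial_\nu r_t=0$.
\end{proof}

\subsection{The energy inequality}
Define
\[
 \mathcal E=\frac12\|\nabla Q\|_2^2+\eps\|\sigma\|_2^2
 +\frac{9\eps}4\|y\|_2^2+\frac98\bigl(\|\nabla r\|_2^2+\|\Delta r\|_2^2\bigr).
\]

\begin{proposition}\label{prop:energy}
If $\theta\le1/4$, then $\mathcal E'+\frac19\|\xi\|_2^2\le0$.
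\end{proposition}

\begin{proof}
Put $\eta=9y/4$ and write $g=g(w)\in(0,1]$. Adding
\eqref{eq:E1}--\eqref{eq:E4} with weights $1,1,\frac92,\frac94$ gives
$\mathcal E'+\int\mathcal D\le0$, where $\mathcal D=\mathcal D_{1/a}$ and
\[
 \mathcal D_c=c(\xi+P)(\xi+\eta)+\tfrac89\eta^2-2\xi\eta+2\sigma^2-2g\xi\sigma.
\]
We show that $\mathcal D\ge\xi^2/9$ at every point. By \eqref{eq:sector},
$0\le k\le1/3$.

\emph{Two quadratic forms.}
Substituting $P=k\sigma$ gives
\[
 \mathcal D_c=c\xi^2+(c-2)\xi\eta+\tfrac89\eta^2
 +\sigma\bigl[(ck-2g)\xi+ck\eta\bigr]+2\sigma^2.
\]
For $1\le c\le4$ we have $|ck-2g|\le2$. The last two terms then sum to at
least $-\frac18(2|\xi|+\frac c3|\eta|)^2$. Hence
\[
 \mathcal D_1\ge\tfrac12\xi^2-\tfrac76|\xi\eta|+\tfrac78\eta^2\ge\tfrac19\xi^2,
 \qquad
 \mathcal D_4\ge\tfrac72\xi^2-\tfrac83|\xi\eta|+\tfrac23\eta^2\ge\tfrac56\xi^2.
\]
If $(\xi+P)(\xi+\eta)\ge0$, then $\mathcal D\ge\mathcal D_1$, since $a\le1$.
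If this product is negative and $a\ge1/4$, then $\mathcal D\ge\mathcal D_4$.

\emph{The depleted region.}
It remains to treat $a<1/4$ with $(\xi+P)(\xi+\eta)<0$. Since
$3/4\le A\le1$, we have $2/3<P\le1-a$ and $\sigma\ge3P>2$.
Lemma~\ref{lem:aux}, with $w\le a$ and $Z\le1/4$, gives
$1+y\ge4(e^{-1}-a)\ge\frac{13}9-4a$. Thus $\eta\ge1-9a$, and
\begin{equation}\label{eq:gap}
 P-\eta\le8a.
\end{equation}

Suppose first that $\xi+P<0<\xi+\eta$. Then $-1\le\xi<0<\eta$. Since
$V\ge-4/3$, we have $V(\xi+\eta)\ge-\frac43\eta$, and
\[
 \mathcal D\ge-\tfrac43\eta+\tfrac89\eta^2+2\sigma^2\ge-\tfrac12+8\ge\xi^2.
\]
Suppose instead that $\xi+\eta<0<\xi+P$. Then $P-\eta>0$, and \eqref{eq:gap}
gives
\[
 \frac{(\xi+P)(\xi+\eta)}a\ge-\frac{(P-\eta)^2}{4a}\ge-16a\ge-\sigma^2.
\]
If $\xi\le0$, then
$\mathcal D\ge\sigma^2+\frac89\eta^2-2\xi\eta\ge4-\frac98\xi^2\ge\xi^2$,
because $|\xi|\le1$. If $\xi>0$, then $-2\xi\eta\ge2\xi^2$, and
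$\mathcal D\ge\sigma^2+2\xi^2-2\xi\sigma\ge\xi^2$.
\end{proof}

\section{Global solutions and the selected equilibrium}\label{sec:global}
Ultracontractivity and the spectral gap of the Neumann heat semigroup give
$\|e^{s\Delta_N}(u-\theta)\|_\infty\le C\theta e^{-cs}$ for $s\ge1$, whenever
$u\ge0$ has mean $\theta$. For $s\le1$ we have
$e^{s\Delta_N}(u-\theta)\ge-\theta$. Integrating in $s$ gives
$\mathcal N(u-\theta)\ge-c_0$ with $c_0=c_0(\Omega,\theta)$. Along a solution,
the potential $q=\mathcal N(u-\theta)+c_0$ therefore satisfies
\begin{equation}\label{eq:q}
 q\ge0,\quad \langle q\rangle=c_0,\quad -\Delta q=u-\theta,\quad
 \partial_\nu q=0,\quad q_t=\langle z\rangle-z.
\end{equation}
The next two lemmas are proved in Appendix~\ref{app:reg}.

\begin{lemma}[Construction]\label{lem:local}
Admissible data generate a unique maximal solution, and $u\ge0$. If
$T_{\max}<\infty$, then $(u,w)$ has no limit with $w>0$ on $\overline\Omega$
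in $L^p\times W^{2,p}$ as $t\uparrow T_{\max}$.
\end{lemma}

\begin{lemma}[Regularity from the potential]\label{lem:reg}
Suppose that $q\le K$ and $1/K\le w\le K$ on
$[t_0,t_0+T]\subset(0,T_{\max})$. Then, for some $\beta\in(0,1)$, the functions
$u,w$ are bounded in
$C^{2+\beta,1+\beta/2}(\overline\Omega\times[t_0+T/2,t_0+T])$, and $w(t)$ is
bounded in $C^{3+\beta}$ at these times. The exponent and the bounds depend
only on $K,T,\Omega,\phi,\eps,\theta$.
\end{lemma}

\subsection{Global existence}
Choose $w_*\in(0,1)$ with $\eps\phi\le1/2$ on $(0,w_*]$, and put
$S=\ln(w_*/w)-2q-2\theta\tau$. Where $S>0$ we have $w<w_*$. There
\eqref{eq:q} gives
\[
 (\eps\partial_t-\Delta)q\ge(1-\eps a)u-\theta\ge u/2-\theta,
 \qquad (\eps\partial_t-\Delta)(-\ln w)\le u.
\]
Thus $(\eps\partial_t-\Delta)S\le0$ on $\{S>0\}$, while $S<0$ on
$\partial\Omega$. Comparing $S$ and $w-1$ with the Dirichlet heat flow, we
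obtain
\begin{equation}\label{eq:wbounds}
 w_*e^{-2q-2\theta-R(t)}\le w\le1+R(t),
\end{equation}
where $R$ depends on the data, is bounded on $[0,\infty)$, and tends to zero.
In particular $\langle z\rangle\le\theta\|a\|_\infty$ is bounded. Since
$q_t\le\langle z\rangle$, the potential grows at most linearly. If $T_{\max}$
were finite, \eqref{eq:wbounds} and Lemma~\ref{lem:reg} would give a limit at
$T_{\max}$ with $w>0$, contrary to Lemma~\ref{lem:local}. This proves
Theorem~\ref{thm:main}(a).

\subsection{Uniform bounds}
\begin{proposition}\label{prop:absorb}
If $\theta<\Gamma$, there is $L_0$, independent of the initial data, such that
$q\le2L_0$ for all sufficiently large $t$.
\end{proposition}

\begin{proof}
\emph{The second potential.}
Fix $\theta_1\in(\theta,\Gamma)$. Approximate the nonincreasing function $1/g$
from below by smooth nonincreasing functions that vanish near $1$. This
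produces a convex nonincreasing $F\in C^2([0,\infty))$ with
\[
 F=0\text{ on }[1,\infty),\qquad -F'g\le1,\qquad 2\delta:=F(0)-\theta_1>0.
\]
Then $(\eps\partial_t-\Delta)F(w)\le z$. By \eqref{eq:wbounds}, we may restrict
to times at which $w\le2$ and $\langle z\rangle\le\theta_1$. All constants
below are independent of the data. Define
\[
 h=(-\Delta_D)^{-1}\bigl[q+\eps F(w)\bigr].
\]
Then $h\ge0$ and $\partial_\nu h\le0$. By \eqref{eq:q},
$(q+\eps F(w))_t\le\theta_1+\Delta F(w)$. Since $F(w)$ vanishes on
$\partial\Omega$,
\begin{equation}\label{eq:h}
 h_t\le\theta_1\tau-F(w)\le-\delta+C_1a.
\end{equation}
The last inequality holds because $F(w)\ge\theta_1+\delta$ for small $w$, and
$a$ is bounded below for the other values of $w\le2$.

\emph{Reduction of the maximum.}
Suppose $\|q(t_0)\|_\infty\le L$ with $L\ge1$, and let
$t_1=t_0+L/(4\theta_1)$. On $[t_0,t_1]$,
\begin{equation}\label{eq:growth}
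 q\le q(t_0)+L/4\le2L.
\end{equation}
Set
\[
 M=5\theta_1/\delta,\qquad B=2M(M-\Delta_N)^{-1}q(t_0),\qquad H=q+Mh-B.
\]
The $L^1$ norm of $q$ is fixed, so $\|q\|_p\le CL^{1-1/p}$. As $p>n/2$,
elliptic estimates give $0\le h,B\le CL^{1-1/p}$. By \eqref{eq:q} and
\eqref{eq:h},
\[
 H_t\le a(\Delta q+MC_1)-4\theta_1.
\]
Moreover, \eqref{eq:growth} gives $q-2q(t_0)\le-q+L/2$, and therefore
\begin{align*}
 \Delta q&=\Delta H+M\bigl(q+\eps F(w)+B-2q(t_0)\bigr)\\
 &\le\Delta H+M\bigl(-H+Mh+\eps F(0)+L/2\bigr).
\end{align*}
Choose $K=L/2+C_2L^{1-1/p}$ with $C_2$ so large that
$K\ge L/2+Mh+\eps F(0)+C_1$. Then
\[
 H_t\le a\bigl[\Delta H-M(H-K)\bigr]-4\theta_1,\qquad
 \partial_\nu H\le0,\qquad H(t_0)\le K+L.
\]
The function $K+L-4\theta_1(t-t_0)$ is at least $K$ on $[t_0,t_1]$, so it is a
supersolution whatever the size of $a>0$. Hence $H(t_1)\le K$, and
\[
 q(t_1)\le K+B\le L/2+CL^{1-1/p}\le3L/4
\]
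once $L$ is at least a fixed $L_0\ge1$. Repeat the argument with
$\max\{L_0,3L/4\}$ in place of $L$. Each step lasts at least
$L_0/(4\theta_1)$, and \eqref{eq:growth} controls the intermediate times.
\end{proof}

Propositions~\ref{prop:steady} and \ref{prop:absorb}, the bounds
\eqref{eq:wbounds}, and Lemma~\ref{lem:reg} prove Theorem~\ref{thm:main}(b).

\subsection{Convergence and proof of Theorem~\ref{thm:main}(d)}
By the uniform H\"older bounds, a sequence of time translates of $(u,w)$
converges, locally in time in $C^{2,1}$, to a classical solution $(u^*,w^*)$
defined for all $t\in\R$. It has the same mass, and \eqref{eq:wbounds} gives
$1/C_*\le w^*\le1$. Each of its states belongs to the $\omega$-limit set of
$(u,w)$, which is compact in $C^2\times C^2$.

Apply Section~\ref{sec:energy} to $(u^*,w^*)$. Proposition~\ref{prop:energy},
or Proposition~\ref{prop:interval} when $n=1$, gives
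$\int_0^\infty\|\xi\|_2^2\dd t<\infty$. By \eqref{eq:E2},
$\eps\dt\|\sigma\|_2^2+\|\sigma\|_2^2\le\|\xi\|_2^2$, so $\|\sigma\|_2^2$ is
integrable too. Along a sequence of times, $(u^*,w^*)$ therefore tends to
$(U,W)$ in $L^2\times L^2$. By compactness, $(U,W)$ lies in the $\omega$-limit
set. The original solution thus enters the neighborhood in part (c) and
converges exponentially in $L^p\times W^{2,p}$. Interpolation with the
eventual $C^{2+\beta}\times C^{3+\beta}$ bound, whose exponent is independent
of the data, completes the proof.\qed

\section{Failure of stability at small nutrient diffusion}\label{sec:unstable}
We return to the variables of \eqref{eq:model} and prove
Theorem~\ref{thm:sharp}.

\subsection{An explicit family of steady states}
Let $\phi(s)=s/(1+s)$ and $\Omega=(-1,1)$. For parameters $d,\delta,k>0$, put
\[
 D=\frac d{2k},\qquad Z=Dk^2,\qquad W=(1+\delta)\cosh kx-1,\qquad
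 U=Z\Bigl(1+\frac1W\Bigr).
\]
Then $U\phi(W)=Z$ and $DW''=UW$. Thus $(U,W)$ is a positive steady state with
$b=W(1)$ and $m=\int U$. It is unique by Proposition~\ref{prop:steady}. We
shall take $d$ small, then $\delta$ small, and finally $k$ large.

Linearize by writing $u\phi(w)=Z(1+\xi e^{\lambda t})$ and
$w=W-k(1+W)\eta e^{\lambda t}$, with $\lambda=d\mu$. Since
$u=u\phi(w)(1+1/w)$, even eigenfunctions are given by the following problem on
$(0,1)$:
\begin{align}
 \xi''&=d\mu\bigl[(1+1/W)\xi+B_k\eta\bigr],&\xi'(0)=\xi'(1)&=0,\label{eq:xi}\\
 \mathcal L_k\eta&:=-k^{-1}\eta''-2\tanh(kx)\eta'+2\mu\eta=\xi,&
 \eta'(0)=\eta(1)&=0.\label{eq:eta}
\end{align}
Here
\[
 B_k(x)=\frac{k(1+W)}{W^2}=kB(kx),\qquad
 B(s)=\frac{(1+\delta)\cosh s}{((1+\delta)\cosh s-1)^2}.
\]
The population perturbation is $Z$ times the bracket in \eqref{eq:xi}. It has
zero integral when $\mu\ne0$, so a nontrivial solution gives an eigenvalue of
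the linearization at fixed mass. Put $\Lambda=\frac12\int_0^\infty B$. By
Fatou's lemma, $\Lambda\to\infty$ as $\delta\to0$.

\subsection{The limiting characteristic function}
Let $\gamma^2=d\mu$; all expressions below are even in $\gamma$. Set
\[
 \xi_\infty(x)=\cosh\gamma(1-x),\qquad
 J(\mu)=\int_0^1e^{-\mu x}\xi_\infty(x)\dd x.
\]

\begin{lemma}\label{lem:evans}
Fix $d,\delta>0$ and a bounded open set $\mathcal U\subset\{\re\mu>0\}$. For
large $k$ there is a holomorphic function $\mathcal C_k$ on $\mathcal U$ at
whose zeros \eqref{eq:xi}--\eqref{eq:eta} has a nontrivial solution. As
$k\to\infty$,
\[
 \mathcal C_k(\mu)\to\frac{\sinh\gamma}{\gamma}+\Lambda J(\mu)
 \quad\text{uniformly on }\mathcal U.
\]
\end{lemma}

\begin{proof}
Let $T_k:\xi\mapsto\eta$ be the solution operator of \eqref{eq:eta}. At $\mu=0$
its kernel is
\[
 \cosh^2(ks)\bigl[\tanh k-\tanh(k\max\{x,s\})\bigr]\le e^{-ks}\cosh ks\le1.
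\]
By Kato's inequality, this kernel dominates $T_k$ for $\re\mu\ge0$. Hence
$T_k$ is holomorphic in $\mu\in\mathcal U$, and
\begin{equation}\label{eq:Tk}
 \|T_kf\|_\infty\le\|f\|_1.
\end{equation}
The function $\eta_\infty(x)=\frac12\int_x^1e^{-\mu(s-x)}\xi_\infty(s)\dd s$
solves $-2\eta_\infty'+2\mu\eta_\infty=\xi_\infty$. The corrected function
$\tilde\eta=\eta_\infty+k^{-1}\eta_\infty'(0)(e^{-kx}-e^{-k})$ satisfies both
boundary conditions in \eqref{eq:eta}, and
$|\mathcal L_k\tilde\eta-\xi_\infty|\le C(k^{-1}+e^{-kx})$. By \eqref{eq:Tk},
$\|T_k\xi_\infty-\eta_\infty\|_\infty\le C/k$.

Now consider, in $C([0,1])$, the equation
\[
 \xi(x)=1+d\mu\int_x^1(s-x)\bigl[(1+1/W)\xi+B_kT_k\xi\bigr](s)\dd s.
\]
We have $\int_0^1(1/W+sB_k)\dd s\le C/k$. By \eqref{eq:Tk}, the integral
operator is therefore within $C/k$ in norm of the Volterra operator
$\xi\mapsto d\mu\int_x^1(s-x)\xi(s)\dd s$. The Volterra equation is uniquely
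solvable for every right-hand side, and here its solution is $\xi_\infty$. For
large $k$ we thus obtain a solution $\xi_k$, holomorphic in $\mu$, with
$\xi_k\to\xi_\infty$ and $T_k\xi_k\to\eta_\infty$ uniformly in $x$ and $\mu$.
It satisfies the differential equation in \eqref{eq:xi}, with $\xi_k(1)=1$,
$\xi_k'(1)=0$, and $\xi_k'(0)=-d\mu\,\mathcal C_k(\mu)$, where
\[
 \mathcal C_k(\mu)=\int_0^1\bigl[(1+1/W)\xi_k+B_kT_k\xi_k\bigr]\dd x.
\]
The measure $B_k\dd x$ concentrates at $0$ with limiting mass $2\Lambda$.
Hence $\mathcal C_k\to\int_0^1\xi_\infty+2\Lambda\eta_\infty(0)$, which is the
stated limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
\emph{An unstable eigenvalue on the interval.}
Two integrations by parts give
\[
 (\mu-d)J(\mu)=N(\mu,d):=\cosh\gamma-d\,\frac{\sinh\gamma}\gamma-e^{-\mu}.
\]
The function $N$ is entire in $(\mu,d)$, and
$N=1-e^{-\mu}+d(\mu/2-1)+O(d^2)$ for bounded $\mu$. The implicit function
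theorem at $(2\pi i,0)$ gives a zero
\[
 \mu_d=2\pi i+(1-\pi i)d+O(d^2).
\]
Fix $d>0$ so small that $\mu_d$ lies in the open first quadrant. Choose a
closed disc about $\mu_d$ in that quadrant on whose boundary $J\ne0$. The
function $J$ is independent of $\delta$, so we can fix $\delta$ with
$\Lambda|J|>1+|\gamma^{-1}\sinh\gamma|$ on this circle. By
Lemma~\ref{lem:evans} and Rouch\'e's theorem, $\mathcal C_k$ has a zero $\mu$
in the disc when $k$ is large. Then $\lambda=d\mu$ is a nonreal eigenvalue with
positive real part.

\emph{Higher dimensions.}
Keep $D,b,Z$ fixed, and take the shell with radii $R-1$ and $R+1$ and radial
variable $R+x$. The solution of the linear problem
\[
 D\Bigl(W_R''+\frac{n-1}{R+x}W_R'\Bigr)=Z(1+W_R),\qquad W_R(\pm1)=b,
\]
tends uniformly to $W\ge\delta$ as $R\to\infty$. For large $R$ it therefore
defines a positive steady state, with $U_R=Z/\phi(W_R)$. The radial eigenvalue
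problem is a pair of second-order equations on $(-1,1)$ whose coefficients
converge uniformly to those for the interval. Its shooting determinant is
entire in $\lambda$ and converges locally uniformly to the determinant for the
interval. The latter is not identically zero, since the spectrum is discrete.
By Hurwitz's theorem, the unstable eigenvalue persists for large $R$.

\emph{Nonlinear instability.}
By (L3), a nonstationary solution of the same mass tends to the steady state in
$L^p\times W^{2,p}$ as $t\to-\infty$. Its nutrient component is bounded in
$W^{2,p}$ with $w_t$ bounded in $L^p$, and so is uniformly H\"older continuous.
The Schauder step in Appendix~\ref{app:reg} then bounds $u$ in a H\"older
space. Hence $u$ converges uniformly and is positive for all sufficiently
negative times. This proves part (a).

\emph{Nonexistence.}
For part (b), scale the steady problem to $b=D=1$ on the unit ball. The
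function $W_c=|x|^{2/\alpha}$ solves $\Delta W_c=Z_cW_c^{1-\alpha}$ with
$Z_c=\frac2\alpha(\frac2\alpha+n-2)$. A positive steady state with $Z\ge Z_c$
would satisfy $W\le W_c$ by comparison, which fails at the origin. Thus
$Z<Z_c$, $W\ge W_c$, and $U<Z_c|x|^{-2}$. Since $\|\tau\|_\infty=1/(2n)$ and
$\langle|x|^{-2}\rangle=n/(n-2)$, we obtain
$\theta<\frac{Z_c}{2(n-2)}=\frac1\alpha\bigl(1+\frac2{\alpha(n-2)}\bigr)$.\qed

\appendix
\section{Regularity and construction details}\label{app:reg}
For a solution of \eqref{eq:abstract}, let
$Y=-\mathcal N(u-\theta)+\int_0^t\langle z\rangle\dd s+\text{const}$. Then
\begin{equation}\label{eq:Y}
 Y_t=z=a(\Delta Y+\theta),\qquad \partial_\nu Y=0,\qquad u=\Delta Y+\theta.
\end{equation}

\paragraph{The Schauder step.}
Suppose that, on some time interval, $Y$ and $1/w$ are bounded and $w$ is
bounded in $C^{\beta,\beta/2}$. We apply the scalar Schauder estimates
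\cite[Chapter IV]{LSU} with cutoffs in time, shortening the interval from the
left at each step. Equation \eqref{eq:Y} bounds $Y$ in
$C^{2+\beta,1+\beta/2}$, and hence $u$ in $C^{\beta,\beta/2}$. The nutrient
equation then bounds $w$ and $a$ in $C^{2+\beta,1+\beta/2}$. Time difference
quotients in \eqref{eq:Y} show that $z_t=a\Delta z+a_tu$ with
$\partial_\nu z=0$, and they bound $z$ and $u=z/a$ in the same space. Finally,
the nutrient equation bounds $w(t)$ in $C^{3+\beta}$. The sign of $u$ is not
used in this step.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
By (L1) there is a local solution with
$w\in C([0,T];W^{2,p})\cap C^1([0,T];L^p)$. Interpolation makes $w$ H\"older
continuous, so the solution is classical for $t>0$ by the Schauder step.

For two solutions with the same data, $Y_1-Y_2$ solves
$(\partial_t-a_1\Delta)(Y_1-Y_2)=(a_1-a_2)u_2$ with zero initial value. The
$L^p$ estimate for continuous coefficients gives
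$\|u_1-u_2\|_{L^p(0,t;L^p)}\le C\|w_1-w_2\|_{L^p(0,t;L^\infty)}$. By Duhamel's
formula and $\|e^{s\Delta_D}\|_{L^p\to L^\infty}\le Cs^{-n/(2p)}$, the last
norm is at most $Ct^{1-n/(2p)}$ times itself. It vanishes for small $t$, and
uniqueness follows.

For the sign, approximate $a$ uniformly by smooth positive $a_j$. Approximate
$u_0$ in $L^p$ by nonnegative $u_{0j}\in C_c^\infty(\Omega)$ of mean $\theta$.
The Neumann problems $\partial_t(z_j/a_j)=\Delta z_j$, $z_j(0)=a_j(0)u_{0j}$,
have classical solutions $z_j\ge0$. The corresponding functions $Y_j$ solve
\eqref{eq:Y} with coefficient $a_j$. The same $L^p$ estimate gives $z_j\to z$
in $L^p(0,T;L^p)$, so $u\ge0$. The continuation criterion follows by applying
(L1) at the limiting state.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
We use the following estimate of Krylov--Safonov type, due in this form to
Bouton, Desvillettes, and Dietert \cite[Theorem 4]{BDD}. Let $a$ lie between
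two positive constants. Let $v\ge0$ satisfy $v_t\ge0$,
$a^{-1}v_t-\Delta v=f$, $\partial_\nu v=0$, and $v(0)=0$. Then
$\|v\|_{C^{\alpha,\alpha/2}(\overline\Omega\times[0,T])}\le C\|f\|_\infty$,
where $\alpha\in(0,1)$ and $C$ depend only on $\Omega$, $T$, and the bounds for
$a$.

Translate to $t_0=0$ and take $Y=K-q+\int_0^t\langle z\rangle\dd s\ge0$. The
estimate applies to $v=tY$ with $f=t\theta+Y/a$. It bounds $Y(t)$ in $C^\alpha$
for $T/8\le t\le T$. At these times, and for $0<s\le T/\eps$,
\begin{equation}\label{eq:morrey}
 0\le e^{s\Delta_D}(uw)\le Ke^{s\Delta_N}u
 =K\bigl(\theta+\Delta e^{s\Delta_N}Y\bigr)\le Cs^{\alpha/2-1}.
\end{equation}
Here and below we use the standard H\"older estimates for heat semigroups
\cite[Chapter 3]{Lun}. For $T/8\le t'<t\le T$,
\begin{equation}\label{eq:duhamel}
 w(t)-1=e^{(t-t')\Delta_D/\eps}(w(t')-1)
 -\int_0^{(t-t')/\eps}e^{s\Delta_D}\bigl[(uw)(t-\eps s)\bigr]\dd s.
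\end{equation}
Let $\beta=\alpha/2$. Since
$\|e^{s\Delta_D/2}f\|_{C^\beta}\le Cs^{-\beta/2}\|f\|_\infty$, the bound
\eqref{eq:morrey} shows that the integrand has $C^\beta$ norm at most
$Cs^{\alpha/4-1}$. Taking $t'=T/8$ bounds $w(t)$ in $C^\beta$ for $t\ge T/4$.
If $f$ vanishes on $\partial\Omega$, then
$\|e^{s\Delta_D}f-f\|_\infty\le Cs^{\beta/2}\|f\|_{C^\beta}$. Thus
\eqref{eq:morrey} and \eqref{eq:duhamel} also give
$\|w(t)-w(t')\|_\infty\le C(t-t')^{\beta/2}$ for $t'\ge T/4$. The Schauder step
completes the proof.
\end{proof}

\section{The interval problem}\label{app:interval}
On an interval the mass alone bounds the nutrient from below, and the
auxiliary flow is not needed.

\begin{proposition}\label{prop:interval}
Let $n=1$ and $\theta\le1/2$. Let $(u,w)$ be a classical solution of
\eqref{eq:norm} for all $t\in\R$, with $u\ge0$ and $0<\inf w\le w\le1$. In the
notation of Section~\ref{sec:energy},
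\[
 \dt\Bigl(\frac12\|\nabla Q\|_2^2+\eps\|\sigma\|_2^2\Bigr)
 +\frac12\|\xi\|_2^2\le0.
\]
\end{proposition}

\begin{proof}
Since $\|\tau\|_\infty=1$, the interval has length $l=\sqrt8$, and the mass is
$\theta l$. The Dirichlet heat kernel is at most
$\frac2l\sum_{j\ge1}e^{-j^2\pi^2s/l^2}$, whose integral over $s>0$ is $l/3$.
The function $-\ln w$ is bounded and satisfies
$(\eps\partial_t-\Delta)(-\ln w)\le u$. Duhamel's formula from $t=-\infty$
gives $-\ln w\le\theta l^2/3\le4/3$. Thus $c=1/a$ lies in
$[1,e^{4/3}]\subset[1,4]$, and \eqref{eq:sector} holds with $k\le1$. The sum of
the integrands in \eqref{eq:E1} and \eqref{eq:E2} is
\[
 c\xi^2+(ck-2g(w))\xi\sigma+2\sigma^2
 \ge\Bigl(c-\frac18\max\{c,2\}^2\Bigr)\xi^2\ge\frac12\xi^2.\qedhere
\]
\end{proof}

\end{document}
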